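\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}_G}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[The optimal exponent for the discreteness radius]{The optimal exponent for the discreteness radius of stabilisers in stationary actions}
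\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelander, Levit and Margulis showed that in a stationary action of a semisimple group $G$ with discrete stabilisers, a random stabiliser meets the $r$-ball at the identity non-trivially with probability $O(r^\delta)$, for some very small $\delta>0$. We determine the optimal exponent. It is $\delta_G=\min_\theta\ip{\rho}{\theta^\vee}$, where $\theta$ runs over the highest relative roots of the simple factors. The bound holds for all $\delta<\delta_G$ and fails for all $\delta>\delta_G$, and the underlying convolution inequality holds exactly when $\delta<\delta_G$. This is proved for real Lie groups and for simply connected groups over local fields of any positive characteristic, bad primes included. For real groups we also obtain a polynomial bound for every Zariski dense step distribution with a finite exponential moment.
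\end{abstract}

\maketitle

\section{Introduction}

Fix a non-trivial connected semisimple real Lie group $G$ with finite centre and no compact factors, and a maximal compact subgroup $K$. Write $\mathrm{B}_r$ for the $r$-ball around the identity $e$ in a left-invariant Riemannian metric. A probability measure $\mu$ on $G$ is \emph{generating} if its support generates a dense subgroup. A standard Borel $G$-space $Z$ with a probability measure $\nu$ is \emph{$\mu$-stationary} if $\mu*\nu=\nu$. We say that it has \emph{discrete stabilisers} if the stabiliser $G_z$ is discrete for $\nu$-almost every $z$. Our starting point is

\begin{theorem}[Gelander--Levit--Margulis {\cite[Theorem 1.2]{GLM}}]\label{thm:GLM}
For some $\beta,\delta>0$ the following holds. If $\mu$ is bi-$K$-invariant and generating, and $(Z,\nu)$ is $\mu$-stationary with discrete stabilisers, then
\begin{equation}\label{eq:main}
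\nu(\{z\in Z: G_z\cap \mathrm{B}_r\neq\{e\}\})\le\beta r^\delta\quad\forall r>0.
\end{equation}
\end{theorem}

This is a quantitative form of the Kazhdan--Margulis theorem \cite{KM} and of Gelander's weak uniform discreteness \cite{Gel}. The exponent guaranteed in \cite{GLM} is
\[
(3\,\mathrm{ht}(\fg)\dim G)^{-(\mathrm{rank}(K)+1)},
\]
where $\mathrm{ht}(\fg)\ge1$ is a height attached to the root system. For $\mathrm{SL}_n(\RR)$ it is smaller than $n^{-n}$. We show that the true threshold for this group is $n-1$, and we find the threshold for every $G$.

Let $\Phi$ be the relative root system of $G$ and let $m_\alpha$ be the dimension of the root space of $\alpha\in\Phi$. Put $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$ and $\alpha^\vee=2\alpha/\ip{\alpha}{\alpha}$. Define
\begin{equation}\label{eq:deltaG}
\delta_G=\min_\theta\ip{\rho}{\theta^\vee},
\end{equation}
where $\theta$ ranges over the highest roots of the irreducible components of $\Phi$. Since each $\theta$ is dominant, $\delta_G\ge\min_\theta m_\theta\ge1$.

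\begin{theorem}\label{thm:main}
The optimal exponent in Theorem \ref{thm:GLM} is $\delta_G$, in the following sense.
\begin{enumerate}
\item For every $0<\delta<\delta_G$ there is $\beta>0$ such that Equation \eqref{eq:main} holds for all bi-$K$-invariant generating $\mu$ and all $\mu$-stationary spaces $(Z,\nu)$ with discrete stabilisers.
\item There are a lattice $\Gamma\le G$ and $\beta'>0$ such that the invariant probability measure $\nu$ on $Z=G/\Gamma$ satisfies
\[
\nu(\{z\in Z: G_z\cap \mathrm{B}_r\neq\{e\}\})\ge\beta' r^{\delta_G}\quad\forall\, 0<r\le1.
\]
\end{enumerate}
\end{theorem}

Here are some values of $\delta_G$.
\[
\begin{array}{c|ccccccc}
G&\mathrm{SL}_n(\RR)&\mathrm{SL}_n(\mathbb{C})&\mathrm{Sp}_{2n}(\RR)&\mathrm{SO}^0(n,1)&\mathrm{SU}(n,1)&\mathrm{Sp}(n,1)&\mathrm{E}_{8(8)}\\ \hline
\delta_G&n-1&2n-2&n&n-1&n&2n+1&29
\end{array}
\]

\begin{remark}
The endpoint $\delta=\delta_G$ cannot be included in part (1) in general. It fails by a logarithmic factor for $\mathrm{SL}_n(\RR)$ with $n\ge3$, see Proposition \ref{prop:log}. We do not decide for which groups it holds. The constant $\beta$ depends only on $G$, the metric and $\delta$. It comes from compactness arguments and is not explicit.
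\end{remark}

\subsection*{The positive characteristic case}
Take a local field $k$ of positive characteristic, with valuation ring $\mathcal{O}$, maximal ideal $\mathfrak{m}=\pi\mathcal{O}$ and residue field of size $q$. Normalise $|\pi|=q^{-1}$. Let $\GG\le\mathrm{GL}_N$ be a non-trivial connected, simply connected, semisimple $k$-group with no $k$-anisotropic factors, and put $G=\GG(k)$. Let $K$ be a special maximal compact subgroup of $G$, for instance $\GG(\mathcal{O})$ for a Chevalley group. Write $\GG(\mathfrak{m}^i)$ for the congruence subgroups and define $\delta_G$ by Equation \eqref{eq:deltaG}.

\begin{theorem}\label{thm:mainp}
For every $0<\delta<\delta_G$ there is $\beta>0$ with the following property. If $\mu$ is bi-$K$-invariant and generating, and $(Z,\nu)$ is $\mu$-stationary with discrete stabilisers, then
\[
\nu(\{z\in Z:G_z\cap\GG(\mathfrak{m}^i)\neq\{e\}\})\le\beta q^{-\delta i}\quad\forall i\ge1.
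\]
For the invariant probability measure on $G/\Gamma$, with a suitable lattice $\Gamma$, the left side is at least $\beta'q^{-\delta_Gi}$ for some $\beta'>0$ and all $i\ge1$.
\end{theorem}

The corresponding result in \cite[Theorem 1.4]{GLM} guarantees the exponent $\mathrm{ht}(\fg)^{-2}(\dim G)^{-5}$ and requires $\mathrm{char}(k)$ to be a good prime for $\GG$. Theorem \ref{thm:mainp} has no such restriction. For lattices in Chevalley groups, the Kazhdan--Margulis theorem itself was proved in every positive characteristic by Salehi Golsefidy \cite{SG}.

\subsection*{The key inequality}
As in \cite{GLM}, the upper bounds come from a convolution inequality for the discreteness radius. From now on $G$ is a group of either of the two kinds above, with Lie algebra $\fg$. In the real case we put $k=\RR$.

In the real case let $\fe=\fg$, with an $\Ad(K)$-invariant Euclidean norm. Choose $r_0>0$ so that $\exp$ is a diffeomorphism on a neighbourhood of the closed $r_0$-ball. Let $V_0$ be the image of that ball and let $D=\log:V_0\to\fe$. In positive characteristic let $\fe=\mathrm{M}_N(k)\supset\fg$ with the maximum norm, and put $r_0=q^{-1}$, $V_0=\GG(\mathfrak{m})$ and $D(\gamma)=\gamma-1$. The \emph{discreteness radius} of a discrete subgroup $\Gamma\le G$ is
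\[
\II(\Gamma)=\min\big(\{r_0\}\cup\{\|D(\gamma)\|:e\ne\gamma\in\Gamma\cap V_0\}\big).
\]
We write $\Gamma^g=g\Gamma g^{-1}$.

\begin{theorem}[The sharp key inequality]\label{thm:key}
Let $\mu$ be compactly supported, bi-$K$-invariant and generating. Let $0<\delta<\delta_G$ and $0<c<1$. For every sufficiently large $n$ there is $b>0$ such that
\begin{equation}\label{eq:key}
\int_G\II(\Gamma^g)^{-\delta}\,\mathrm{d}\mu^{*n}(g)\le c\,\II(\Gamma)^{-\delta}+b
\end{equation}
for all discrete subgroups $\Gamma\le G$. If $\delta\ge\delta_G$ then no inequality of this form with $c<1$ holds, for any probability measure on $G$.
\end{theorem}

The original inequality \cite[Theorem 1.5]{GLM} concerns one specially constructed measure and the small exponent quoted above. It is an ingredient in the work of Fraczyk and Gelander \cite{FG} and of Bader, Gelander and Levit \cite{BGL}.

\subsection*{Zariski dense measures}
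Gekhtman, Machado, Solan and Yifrach \cite[Theorem C.2]{GMSY} recently extended the real case of the original inequality to convolution powers of bi-$K$-invariant measures with an exponential moment, with an unspecified exponent. Our method removes the bi-$K$-invariance as well, so it covers finitely supported random walks.

The group $G$ acts on $\fe$ by conjugation. Let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$ on $\fe$. We say that $\mu$ has a \emph{finite exponential moment} if $\int\|g\|^\eta\,\mathrm{d}\mu<\infty$ for some $\eta>0$. We call $\mu$ \emph{Zariski dense} if $\Ad(\supp\mu)$ generates a Zariski dense subgroup of $\Ad(G)$.

\begin{theorem}\label{thm:Zariski}
Let $G$ be real and let $\mu$ be Zariski dense with a finite exponential moment. There are $\delta,\beta>0$, depending on $\mu$, such that Equation \eqref{eq:main} holds for every $\mu$-stationary space with discrete stabilisers. Moreover, given $0<c<1$, Equation \eqref{eq:key} holds for all large $n$ and some $b=b(n)$.
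\end{theorem}

\subsection*{Outline of the proof and related work}
When $\II(\Gamma)$ is small, a magnified copy of $\Gamma$ near the identity is close to a discrete additive subgroup $\Lambda$ of $\fg$ (\S\ref{sec:small}). So it suffices to control the shortest vector of $\Ad(g)\Lambda$ for random $g$. In \cite{GLM} this kind of control comes from expanding an entire nilpotent subalgebra at once. We use the discreteness of $\Lambda$ instead (\S\ref{sec:lattices}), which reduces the problem to single vectors in $\bigwedge^j\fg$. The norm of such a vector is bounded below in terms of the Iwasawa projection (\S\ref{sec:linear}). The number $\delta_G$ then appears through the Weyl group symmetry of spherical functions (\S\ref{sec:spherical}).

Several ingredients are borrowed. The use of $\II^{-\delta}$ as a Margulis function is due to \cite{GLM}, and the use of Gille's theorem in this context to \cite{SG,GLM}. Lemma \ref{lem:Kempf} is a form of Kempf's instability theorem \cite{Kem}; estimates of this type appear in \cite{SY,ST}. The real case of \S\ref{sec:lattices} follows Eskin, Margulis and Mozes \cite{EMM} and Benoist and Quint \cite{BQ}. In positive characteristic $\Lambda$ may be a finite group, so that argument is unavailable. We replace it by a counting and stopping time argument.

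Throughout, $C$ denotes a positive constant that may change from line to line.

\section{Averaging operators}\label{sec:averaging}

Let $\mu$ be a probability measure on $G$. Let $g_1,g_2,\ldots$ be independent random elements of law $\mu$, and put $S_n=g_n\cdots g_1$ and $S_0=e$. For a non-negative Borel function $F$ on a $G$-space write $A_\mu F(z)=\EE F(g_1z)$.

\subsection*{Bounds on moments}
The first lemma is standard, compare \cite[\S2]{GLM}.

\begin{lemma}\label{lem:moment}
Let $(Z,\nu)$ be $\mu$-stationary and let $F:Z\to[0,\infty)$ be Borel. If $A_\mu F\le cF+b$ with $0<c<1$ and $b>0$, then $\int F\,\mathrm{d}\nu\le b/(1-c)$.
\end{lemma}

\begin{proof}
Iteration gives $A_\mu^nF\le c^nF+b/(1-c)$. For $R>0$, stationarity gives
\[
\int\min(F,R)\,\mathrm{d}\nu=\int A_\mu^n\min(F,R)\,\mathrm{d}\nu\le\int\min\Big(c^nF+\frac b{1-c},R\Big)\mathrm{d}\nu.
\]
Let $n\to\infty$ and then $R\to\infty$.
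\end{proof}

\subsection*{From pointwise to uniform contraction}
The next lemma lets us use estimates whose constants depend on the vector in an uncontrolled way.

\begin{lemma}\label{lem:uniform}
Let $V$ be a finite dimensional normed continuous representation of $G$ over $k$. Let $\mathcal{C}\subset V\setminus\{0\}$ be the preimage of a closed $G$-invariant subset of the projective space. Let $\eta>0$ satisfy $\EE\|g_1^{-1}\|_V^\eta<\infty$. If $\EE\|S_nv\|^{-\eta}\to0$ for every $v\in\mathcal{C}$, then there are $C>0$ and $0<\kappa<1$ such that
\[
\EE\|S_nv\|^{-\eta}\le C\kappa^n\|v\|^{-\eta}\quad\forall v\in\mathcal{C},\ n\ge0.
\]
\end{lemma}

\begin{proof}
The function $f_n(v)=\|v\|^\eta\,\EE\|S_nv\|^{-\eta}$ is invariant under scaling. It is continuous by dominated convergence. Put $M_n=\sup_{\mathcal{C}}f_n<\infty$. By compactness there is $n_0$ such that every $v\in\mathcal{C}$ satisfies $f_n(v)<\frac12$ for some $1\le n\le n_0$. Conditioning on $S_n$ gives $f_m(v)\le f_n(v)M_{m-n}$ for $m\ge n$. Hence
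\[
M_m\le\tfrac12\max_{1\le n\le n_0}M_{m-n}\quad\forall m\ge n_0.
\]
By induction $M_m\le C2^{-m/n_0}$.
\end{proof}

\section{The spherical transform and the highest root}\label{sec:spherical}

\subsection*{Notation}
We use the standard structure theory in \cite{Bor,Hel,Tits}. Let $T$ be a maximal split torus in good position with respect to $K$. In the real case $T$ is the split factor of an Iwasawa decomposition for $K$. In positive characteristic the apartment of $T$ contains the vertex fixed by $K$. Let $M=Z_G(T)$ and let $P=MU$ be the minimal parabolic subgroup attached to the positive roots $\Phi^+$. Let $\fu$ be the Lie algebra of $U$ and let $W$ be the relative Weyl group.

We have $G=KP=KMK$. The quotient $M/T$ is compact, and every element of $W$ has a representative in $K$. Bi-$K$-invariant probability measures commute under convolution.

Let $\fa$ be the real span of $\Phi$, with a $W$-invariant inner product. There is a continuous $W$-equivariant homomorphism $H:M\to\fa$ with compact kernel such that $|\alpha(t)|=e^{\ip{\alpha}{H(t)}}$ for $t\in T$ and $\alpha\in\Phi$. It extends to the continuous \emph{Iwasawa projection} $H:G\to\fa$, defined by $H(hmu)=H(m)$ for $h\in K$, $m\in M$ and $u\in U$. Then
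\begin{equation}\label{eq:cocycle}
H(gp)=H(g)+H(p)\quad\forall g\in G,\ p\in P.
\end{equation}

\subsection*{The spherical transform}
In this section $\mu$ is compactly supported, bi-$K$-invariant and generating. Define
\[
\hat\mu(\xi)=\int_Ge^{-\ip{\xi}{H(g)}}\,\mathrm{d}\mu(g)\quad\forall\xi\in\fa.
\]
This is a convex function with $\hat\mu(0)=1$. The number $\hat\mu(\rho-\lambda)$ is the $\mu$-integral of the spherical function $g\mapsto\int_Ke^{\ip{\lambda-\rho}{H(gh)}}\mathrm{d}h$. By the theorems of Harish-Chandra and Satake, this function depends only on the $W$-orbit of $\lambda$; see \cite[Chapter IV, Theorem 4.3]{Hel} and \cite[\S IV]{Car}. Thus
\begin{equation}\label{eq:Weyl}
\hat\mu(\rho-w\lambda)=\hat\mu(\rho-\lambda)\quad\forall w\in W,\ \lambda\in\fa.
\end{equation}

Fix a Borel choice of the decomposition $G=KP$. Put $h_0=e$ and write inductively $g_ih_{i-1}=h_ip_i$. Since $\mu$ is right $K$-invariant, the elements $g_ih_{i-1}$ are independent of law $\mu$. Hence the $p_i$ are independent and identically distributed in the compact set $P\cap\supp\mu$, and
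\begin{equation}\label{eq:walk}
S_n=h_np_n\cdots p_1,\qquad\EE e^{-\ip{\xi}{H(p_i)}}=\hat\mu(\xi),\qquad\EE e^{-\ip{\xi}{H(S_n)}}=\hat\mu(\xi)^n.
\end{equation}

The goal of this section is the following.

\begin{theorem}\label{thm:spherical}
If $\xi\in\conv(\Phi)$ is dominant and non-zero and $0<\delta<\delta_G$, then $\hat\mu(\delta\xi)<1$.
\end{theorem}

\subsection*{A polytope}
Consider the polytope
\[
\mathcal{Z}=\Big\{\sum_{\alpha\in\Phi^+}t_\alpha\alpha:0\le t_\alpha\le m_\alpha\Big\}.
\]
The support function of $\rho-\mathcal{Z}$ is $x\mapsto\frac12\sum_{\alpha>0}m_\alpha|\ip{\alpha}{x}|$. It is $W$-invariant and equals $\ip{\rho}{x}$ for dominant $x$. The same is true of the support function of $\conv(W\rho)$. Therefore
\begin{equation}\label{eq:Z}
\mathcal{Z}=\conv\{\rho-w\rho:w\in W\}.
\end{equation}

\begin{lemma}\label{lem:Z}
Let $\xi\in\mathcal{Z}$. Then $\hat\mu(\xi)\le1$. If $\xi\ne0$ then $\hat\mu(t\xi)<1$ for $0<t<1$.
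\end{lemma}

\begin{proof}
Equation \eqref{eq:Weyl} gives $\hat\mu(\rho-w\rho)=1$. The first claim follows from Equation \eqref{eq:Z} and convexity.

Let $\xi\ne0$. The elements $g$ with $\ip{\xi}{H(gx)}=\ip{\xi}{H(x)}$ for all $x\in G$ form a closed subgroup that does not contain $T$. If $\ip{\xi}{H(\cdot)}$ vanished on $\supp\mu$, this subgroup would contain $\supp\mu$, by Equation \eqref{eq:cocycle} and right $K$-invariance. That is impossible as $\mu$ is generating. So $t\mapsto\hat\mu(t\xi)$ is strictly convex, and the second claim follows.
\end{proof}

The description of extreme points in the next proof is known, see \cite{BJK}. We include the short argument.

\begin{prop}\label{prop:polytope}
If $\xi\in\conv(\Phi)$ is dominant then $\delta_G\xi\in\mathcal{Z}$.
\end{prop}

\begin{proof}
The irreducible components $\Phi_i$ of $\Phi$ are mutually orthogonal. Hence $\xi$ is a convex combination of dominant vectors $\xi_i\in\conv(\Phi_i)$. As $\mathcal{Z}$ is convex, it suffices to treat one component, say with highest root $\theta$. Simple roots will mean those of this component.

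Let $\Pi$ be the set of dominant vectors $\xi$ for which $\theta-\xi$ is a non-negative combination of simple roots. It contains every dominant vector of $\conv(\Phi_i)$. It is a compact polytope, because a dominant vector is itself a non-negative combination of simple roots. So we may assume that $\xi$ is an extreme point of $\Pi$. Write
\[
\xi=\theta-\sum_{\alpha\in J}c_\alpha\alpha,
\]
where $J$ is a set of simple roots and all $c_\alpha>0$.

We claim that $\xi\perp J$. Suppose instead that $\ip{\xi}{\alpha_0}>0$ for some $\alpha_0\in J$. Choose $0\ne\varpi\in\mathrm{span}(J)$ orthogonal to $J\setminus\{\alpha_0\}$. If $\alpha'\notin J$ is a simple root orthogonal to $\xi$, then
\[
0=\ip{\theta}{\alpha'}+\sum_{\alpha\in J}c_\alpha\big(-\ip{\alpha}{\alpha'}\big).
\]
All terms are non-negative, so $\alpha'\perp J$. Thus $\varpi$ is orthogonal to every simple root that is orthogonal to $\xi$. It follows that $\xi\pm\varepsilon\varpi\in\Pi$ for small $\varepsilon>0$. This contradicts extremality and proves the claim.

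By the claim $\xi=\mathrm{pr}_J(\theta)$, where $\mathrm{pr}_J$ is the orthogonal projection to $J^\perp$. This projection is the average over the group $W_J$ generated by the reflections in $J$. It kills the roots in $\mathrm{span}(J)$, and $W_J$ permutes the remaining positive roots and preserves their multiplicities. Hence $\mathrm{pr}_J(\mathcal{Z})\subset\mathcal{Z}$.

Finally, let $s_\theta$ be the reflection in $\theta$. Then $\ip{\rho}{\theta^\vee}\theta=\rho-s_\theta\rho\in\mathcal{Z}$. As $0\in\mathcal{Z}$, we get $\delta_G\theta\in\mathcal{Z}$ and so $\delta_G\xi=\mathrm{pr}_J(\delta_G\theta)\in\mathcal{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
By Proposition \ref{prop:polytope} we may apply Lemma \ref{lem:Z} to $\delta_G\xi$, with $t=\delta/\delta_G$.
\end{proof}

\section{Exterior powers of the adjoint representation}\label{sec:linear}

We abbreviate $\Ad(g)X$ to $gX$, and similarly in exterior powers. The theorems of \S\ref{sec:linear} and \S\ref{sec:lattices} do not depend on the choice of norms, so in these two sections we use $K$-invariant ones. In the real case they are Euclidean. In positive characteristic we replace a maximum norm by $\max_{h\in K}\|hv\|$, which is ultrametric with values in $|k|$.

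In the real case let $\mathcal{C}_j\subset\bigwedge^j\fg$, for $j\ge1$, be the set of non-zero vectors $X_1\wedge\cdots\wedge X_j$ where the $X_i$ commute pairwise. In positive characteristic we only need $j=1$, and we put
\[
\mathcal{C}_1=G\fu\setminus\{0\}=K\fu\setminus\{0\}.
\]
Each $\mathcal{C}_j$ is the preimage of a closed $G$-invariant subset of a projective space.

Call a pair $(\mu,\delta)$ \emph{admissible} in either of the following situations.
\begin{itemize}
\item[(I)] $\mu$ is compactly supported, bi-$K$-invariant and generating, and $0<\delta<\delta_G$.
\item[(II)] $G$ is real, $\mu$ is Zariski dense with a finite exponential moment, and $0<\delta\le\delta(\mu)$, where $\delta(\mu)$ is given by Lemma \ref{lem:small} below.
\end{itemize}
In both situations $\EE\|g_1\|^\delta<\infty$.

\begin{theorem}\label{thm:linear}
Let $(\mu,\delta)$ be admissible. There are $C>0$ and $0<\kappa<1$ such that for every $j$ as above
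\[
\EE\|S_nv\|^{-\delta/j}\le C\kappa^n\|v\|^{-\delta/j}\quad\forall v\in\mathcal{C}_j,\ n\ge0.
\]
\end{theorem}

\subsection*{Small exponents}
We quote a consequence of Furstenberg's theorem on the positivity of the top Lyapunov exponent.

\begin{theorem}[Eskin--Margulis {\cite[Lemma 4.2]{EM}}; see also \cite{BQ}]\label{thm:EM}
Let $G$ be real, let $\mu$ be Zariski dense with a finite exponential moment, and let $V$ be a non-trivial irreducible finite dimensional real representation of $\Ad(G)$. For all sufficiently small $\eta>0$ there are $n\ge1$ and $\kappa<1$ with $\EE\|S_nv\|^{-\eta}\le\kappa\|v\|^{-\eta}$ for all $0\ne v\in V$.
\end{theorem}

\begin{lemma}\label{lem:small}
For $G$ and $\mu$ as in Theorem \ref{thm:EM} there is $\delta(\mu)>0$ such that $\EE\|g_1\|^{\delta(\mu)}<\infty$, and $\EE\|S_nv\|^{-\eta}\to0$ for all $0<\eta\le\delta(\mu)$, all $j$ and all $v\in\mathcal{C}_j$.
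\end{lemma}

\begin{proof}
Decompose each $\bigwedge^j\fg$ into irreducible summands. A vector $v\in\mathcal{C}_j$ is not fixed by $G$, because $\fg$ has no non-zero abelian ideal. So $v$ has a non-zero component $v'$ in one of the finitely many non-trivial summands, and $\|S_nv'\|\le C\|S_nv\|$. Now iterate Theorem \ref{thm:EM} in that summand.
\end{proof}

\subsection*{Instability}
The following lemma goes back to Kempf \cite{Kem}; compare \cite{SY,ST}. We give a direct proof, since we need it over imperfect fields. The use of the Cartan decomposition follows Richardson's proof of the Hilbert--Mumford criterion, presented in \cite{Bir}.

\begin{lemma}\label{lem:Kempf}
Let $0\ne v\in V=\bigwedge^j\fg$. There are a dominant vector $\xi\in j\conv(\Phi)$, an element $h\in K$ and a constant $c_v>0$ such that
\begin{equation}\label{eq:Kempf}
\|gv\|\ge c_v\,e^{\ip{\xi}{H(gh)}}\quad\forall g\in G.
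\end{equation}
If $j=1$ and $v\in G\fu$, one can take $\xi\ne0$.
\end{lemma}

\begin{proof}
Let $V=\bigoplus V_\chi$ be the weight decomposition under $T$. All weights lie in $j\conv(\Phi)$. For $0\ne y\in V$ let $\wt(y)$ be the set of weights at which $y$ has a non-zero component. Let $\xi(y)$ be the point of $\conv(\wt(y))$ closest to the origin.

The function $\xi(\cdot)$ takes finitely many values. Choose $y\in Gv$ maximising $|\xi(y)|$ and put $\xi=\xi(y)$. Applying a representative of an element of $W$, we may assume that $\xi$ is dominant. If $j=1$ and $v\in G\fu$ then $\xi\ne0$, because $0\notin\conv(\Phi^+)$.

Write $v=hp_0y$ with $h\in K$ and $p_0\in P$. By Equation \eqref{eq:cocycle} it suffices to show that $e^{-\ip{\xi}{H(g)}}\|gy\|$ is bounded away from zero on $G$. By $K$-invariance we may restrict to $g\in P$.

Every $\chi\in\wt(y)$ satisfies $\ip{\chi}{\xi}\ge|\xi|^2$, with equality for some $\chi$. So $y=y^0+y^+$, where
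\[
0\ne y^0\in V^0=\bigoplus_{\ip{\chi}{\xi}=|\xi|^2}V_\chi,\qquad y^+\in V^+=\bigoplus_{\ip{\chi}{\xi}>|\xi|^2}V_\chi.
\]
Let $LU_\xi\supset P$ be the standard parabolic subgroup whose Levi factor $L$ has as its roots those orthogonal to $\xi$. If $\xi=0$ then $L=G$. The group $L$ preserves $V^0$ and $V^+$, and the unipotent radical satisfies $U_\xi y\subset y^0+V^+$. Also $P=(P\cap L)U_\xi$. Since $\xi$ is orthogonal to the roots of $L$, the restriction of $\ip{\xi}{H(\cdot)}$ to $P\cap L$ extends to a continuous homomorphism $\psi:L\to\RR$. It therefore suffices to prove that
\[
\inf_{l\in L}e^{-\psi(l)}\|ly^0\|>0.
\]

Suppose that $e^{-\psi(l_i)}\|l_iy^0\|\to0$. By the Cartan decomposition of $L$ we can write $l_i=x_i't_ix_i$, with $t_i\in T$ and with $x_i,x_i'$ in a fixed compact subset of $L$. Pass to a subsequence with $x_i\to x\in L$. Then $e^{-\ip{\xi}{H(t_i)}}\|t_ix_iy^0\|\to0$. For $\chi\in\wt(xy^0)$, the $\chi$-component of $x_iy^0$ has a non-zero limit. Hence
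\[
\ip{\chi-\xi}{H(t_i)}\to-\infty\quad\forall\chi\in\wt(xy^0).
\]
In particular $\xi\notin\conv(\wt(xy^0))$.

The polytope $\conv(\wt(xy))$ lies in $\{\chi:\ip{\chi}{\xi}\ge|\xi|^2\}$, and the part of it where equality holds is $\conv(\wt(xy^0))$. So it does not contain $\xi$. But $\xi$ is the unique shortest vector of $\{\chi:\ip{\chi}{\xi}\ge|\xi|^2\}$. Thus $|\xi(xy)|>|\xi|$, contrary to the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Lemma \ref{lem:uniform} it suffices to show that $\EE\|S_nv\|^{-\delta/j}\to0$ for each fixed $v\in\mathcal{C}_j$. In situation (II) this is Lemma \ref{lem:small}.

In situation (I) take $\xi$ and $h$ from Lemma \ref{lem:Kempf}. For $n\ge1$ the elements $S_nh$ and $S_n$ have the same law. So Equations \eqref{eq:Kempf} and \eqref{eq:walk} give
\[
\EE\|S_nv\|^{-\delta/j}\le c_v^{-\delta/j}\,\hat\mu(\delta\xi/j)^n.
\]
If $\xi\neq0$, this tends to zero by Theorem \ref{thm:spherical} applied to $\xi/j$. If $\xi=0$, then $G$ is real and the random variables $\|S_nv\|^{-\delta/j}$ are bounded by $c_v^{-\delta/j}$. A generating measure is Zariski dense, so they tend to zero in probability by Lemma \ref{lem:small}. Hence their expectations tend to zero.
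\end{proof}

\section{Discrete subgroups of the Lie algebra}\label{sec:lattices}

Let $\mathcal{L}$ be the collection of non-zero discrete additive subgroups $\Lambda\le\fg$ such that
\begin{itemize}
\item $[\Lambda,\Lambda]=0$, in the real case;
\item $\Lambda\subset h\fu$ for some $h\in K$, in positive characteristic.
\end{itemize}
This collection is invariant under $G$ and under scaling. Put $\sys(\Lambda)=\min\{\|X\|:0\ne X\in\Lambda\}$. We prove the following linear model of the key inequality.

\begin{theorem}\label{thm:systole}
Let $(\mu,\delta)$ be admissible. There are $C>0$ and $0<\kappa<1$ such that
\[
\EE\sys(S_n\Lambda)^{-\delta}\le C\kappa^n\sys(\Lambda)^{-\delta}\quad\forall\Lambda\in\mathcal{L},\ n\ge0.
\]
\end{theorem}

\subsection*{The real case. Covolumes.}
For a discrete subgroup $\Delta\le\fg$ with $\ZZ$-basis $X_1,\ldots,X_j$ put $|\Delta|=\|X_1\wedge\cdots\wedge X_j\|$, and put $|\{0\}|=1$. A subgroup $\Delta\le\Lambda$ is \emph{primitive} if $\Delta=\Lambda\cap\mathrm{span}(\Delta)$. By \cite[Lemma 5.6]{EMM}, primitive subgroups satisfy
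\begin{equation}\label{eq:submodular}
|\Delta\cap\Delta'|\,|\Delta+\Delta'|\le|\Delta|\,|\Delta'|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:systole} in the real case]
Let $d=\dim\fg$. By Theorem \ref{thm:linear} there is $n_0\ge1$ such that $S=S_{n_0}$ satisfies
\begin{equation}\label{eq:onestep}
\EE\|Sv\|^{-\delta/j}\le\frac1{4d}\|v\|^{-\delta/j}\quad\forall j,\ \forall v\in\mathcal{C}_j.
\end{equation}
Choose $R\ge1$ with $\EE\big[\|S\|^\delta\mathbf{1}_{\|S\|>R}\big]\le\frac14$ and put $A=2R^{2d}$. For $\Delta$ of rank $j\ge1$ and for $\Lambda\in\mathcal{L}$ define
\[
\varphi(\Delta)=A^{-j}|\Delta|^{1/j},\qquad\lambda(\Lambda)=\min_{0\ne\Delta\le\Lambda}\varphi(\Delta).
\]
The minimum is attained at a primitive subgroup. Minkowski's convex body theorem gives
\begin{equation}\label{eq:Minkowski}
C^{-1}\sys(\Lambda)\le\lambda(\Lambda)\le\sys(\Lambda).
\end{equation}
Applying $g\in G$ changes $\varphi$ and $\lambda$ by a factor of at most $\|g\|$.

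Fix $\Lambda\in\mathcal{L}$ and write $\lambda=\lambda(\Lambda)$. Let $\Psi$ be the set of non-zero primitive $\Delta\le\Lambda$ with $\varphi(\Delta)\le R^2\lambda$. We claim that $\Psi$ has at most one member of each rank. Suppose that $\Delta,\Delta'\in\Psi$ are distinct and of rank $j$. Their intersection and their sum have ranks $j-i$ and $j+i$ for some $i\ge1$. Every subgroup of $\Lambda$ of rank $l\ge0$ has covolume at least $A^{l^2}\lambda^l$. So Equation \eqref{eq:submodular} gives
\[
A^{2j^2+2i^2}\lambda^{2j}\le A^{2j^2}R^{4j}\lambda^{2j}.
\]
Thus $A\le R^{2d}$, which is false. This proves the claim, and so $\Psi$ has at most $d$ members.

Let $\|g\|\le R$ and choose a primitive $\Delta\le\Lambda$ with $\lambda(g\Lambda)=\varphi(g\Delta)$. Then $\varphi(\Delta)\le R\lambda(g\Lambda)\le R^2\lambda$, so $\Delta\in\Psi$. The exterior product of a basis of any member of $\Psi$ lies in some $\mathcal{C}_j$. Hence Equation \eqref{eq:onestep} gives
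\[
\EE\lambda(S\Lambda)^{-\delta}\le\sum_{\Delta\in\Psi}\EE\varphi(S\Delta)^{-\delta}+\lambda^{-\delta}\,\EE\big[\|S\|^\delta\mathbf{1}_{\|S\|>R}\big]\le\tfrac12\lambda^{-\delta}.
\]
Iterate this, and bound each of the fewer than $n_0$ remaining steps using $\EE\|g_1\|^\delta<\infty$. We get $\EE\lambda(S_n\Lambda)^{-\delta}\le C2^{-n/n_0}\lambda^{-\delta}$. Equation \eqref{eq:Minkowski} completes the proof.
\end{proof}

\subsection*{The positive characteristic case. Counting short vectors.}
We are now in situation (I). Recall the elements $p_i\in P$ of Equation \eqref{eq:walk}, and put $Q_n=(p_n\cdots p_1)^{-1}$.

\begin{lemma}\label{lem:triangular}
Let $V=\bigwedge^j\fu$ with $0\le j\le\dim\fu$, let $\Omega$ be its set of $T$-weights, and let $0<t\le1$. Then
\[
\EE\|Q_n\|_V^t\le C(n+1)^C\max_{\chi\in\Omega}\hat\mu(t\chi)^n.
\]
\end{lemma}

\begin{proof}
For a suitable total order on $\Omega$, the group $P$ acts on $\bigoplus V_\chi$ by block triangular matrices. The diagonal blocks of $mu\in MU$ are those of $m$. Since $M/T$ is compact, $\|m\|_{V_\chi}\le Ce^{\ip{\chi}{H(m)}}$ for all $m\in M$.

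Expand $Q_n=p_1^{-1}\cdots p_n^{-1}$ into products of blocks. The non-zero terms are indexed by monotone sequences $(\chi_0,\ldots,\chi_n)$ in $\Omega$, and there are at most $(n+2)^{|\Omega|}$ such sequences. Each term has fewer than $|\Omega|$ off-diagonal factors. These factors and the vectors $H(p_i)$ are uniformly bounded. The other factors form at most $|\Omega|$ runs of consecutive diagonal blocks, and each run is the action of a single element of $M$ on a single $V_\chi$. So the term has norm at most
\[
C\prod_{i=1}^ne^{-\ip{\chi_i}{H(p_i)}},
\]
with $C$ independent of $n$. By independence, the $t$-th power of this bound has expectation $C^t\prod_i\hat\mu(t\chi_i)$. The lemma follows since $x\mapsto x^t$ is subadditive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systole} in positive characteristic]
By $K$-invariance and scaling we may assume that $\Lambda\subset\fu$ and $\sys(\Lambda)=1$. Put $Y_n=\sys(S_n\Lambda)^{-1}$. Note that $\|S_nX\|=\|Q_n^{-1}X\|$. All constants below are independent of $\Lambda$.

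\emph{Step 1: a small moment decays exponentially.} We have $Y_n\le\|Q_n\|_{\fu}$. The weights of $\fu$ are the positive roots, which are non-zero points of $\mathcal{Z}$. By Lemmas \ref{lem:triangular} and \ref{lem:Z} there is $\kappa_0<1$ with
\begin{equation}\label{eq:half}
\EE Y_n^{1/2}\le C\kappa_0^n.
\end{equation}

\emph{Step 2: few vectors become short.} Let $\mathcal{N}_n$ be the number of $X\in\Lambda$ with $\|S_nX\|<1$. The set $\mathfrak{o}=\{X\in\fu:\|X\|<1\}$ is an $\mathcal{O}$-lattice in $\fu$, and $\Lambda\cap\mathfrak{o}=0$. So the group $\Lambda\cap Q_n\mathfrak{o}$ injects into $(Q_n\mathfrak{o}+\mathfrak{o})/\mathfrak{o}$. Let $\sigma_i$ be the absolute values of the elementary divisors of $Q_n$ with respect to $\mathfrak{o}$. Since $|\pi|=q^{-1}$,
\[
\mathcal{N}_n\le[Q_n\mathfrak{o}+\mathfrak{o}:\mathfrak{o}]=\prod_i\max(1,\sigma_i)=\max_{0\le j\le\dim\fu}\|Q_n\|_{\bigwedge^j\fu}.
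\]
All weights of $\bigwedge^j\fu$ lie in $\mathcal{Z}$, by the definition of $\mathcal{Z}$. Lemma \ref{lem:triangular} with $t=1$ and Lemma \ref{lem:Z} give
\begin{equation}\label{eq:count}
\EE\mathcal{N}_n\le C(n+1)^C.
\end{equation}

\emph{Step 3: large moments grow at most polynomially.} Fix $\delta<\delta'<\delta_G$. For $0\ne X\in\Lambda$ let $\tau_X\ge1$ be the first time $m$ with $\|S_mX\|<1$. As $\mu$ has compact support, $\|S_mX\|\ge C^{-1}$ on the event $\{\tau_X=m\}$. Condition on $g_1,\ldots,g_m$ and apply Theorem \ref{thm:linear}, with exponent $\delta'$, to the vector $S_mX\in\mathcal{C}_1$. For $m\le n$ this gives
\[
\EE\big[\|S_nX\|^{-\delta'}\mathbf{1}_{\tau_X=m}\big]\le C\,\PP(\tau_X=m)\le C\,\PP(\|S_mX\|<1).
\]
If $Y_n>1$ then $Y_n=\|S_nX\|^{-1}$ for some $0\neq X\in\Lambda$ with $\tau_X\le n$. Sum over $X$ and $m$ and use Equation \eqref{eq:count} to obtain
\begin{equation}\label{eq:large}
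\EE Y_n^{\delta'}\le1+C\sum_{m=1}^n\EE\mathcal{N}_m\le C(n+1)^C.
\end{equation}

\emph{Step 4: interpolation.} If $\delta\le\frac12$, the theorem follows from Equation \eqref{eq:half} and Jensen's inequality. Otherwise $\delta=\frac s2+(1-s)\delta'$ with $0<s<1$. H\"older's inequality and Equations \eqref{eq:half} and \eqref{eq:large} give
\[
\EE Y_n^\delta\le\big(\EE Y_n^{1/2}\big)^s\big(\EE Y_n^{\delta'}\big)^{1-s}\le C(n+1)^C\kappa_0^{sn}.
\]
The theorem follows with any $\kappa\in(\kappa_0^s,1)$.
\end{proof}

\section{Subgroups with small elements}\label{sec:small}

We return to the norm on $\fe$ fixed in the introduction. If $\gamma\in V_0$ and $\|gD(\gamma)\|\le r_0$, then $g\gamma g^{-1}\in V_0$ and $D(g\gamma g^{-1})=gD(\gamma)$. It follows that
\begin{equation}\label{eq:Lipschitz}
\|g\|^{-1}\II(\Gamma)\le\II(\Gamma^g)\le\|g\|\,\II(\Gamma)\quad\forall g\in G.
\end{equation}
The next proposition relates the discreteness radius to the collection $\mathcal{L}$.

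\begin{prop}\label{prop:limit}
Let $\Gamma_i\le G$ be discrete subgroups with $\varepsilon_i=\II(\Gamma_i)\to0$. After passing to a subsequence, there is $\Lambda\in\mathcal{L}$ with $\sys(\Lambda)=1$ such that
\begin{equation}\label{eq:liminf}
\liminf_{i\to\infty}\varepsilon_i^{-1}\II(\Gamma_i^g)\ge\sys(g\Lambda)\quad\forall g\in G.
\end{equation}
\end{prop}

In positive characteristic the proof uses the following theorem, which holds for all primes. A local field $k$ of characteristic $\ell>0$ has $[k:k^\ell]=\ell$.

\begin{theorem}[Gille {\cite[Theorem 2]{Gil}}]\label{thm:Gille}
Let $k$ be a field of characteristic $\ell>0$ with $[k:k^\ell]\le\ell$, and let $\GG$ be a simply connected semisimple $k$-group. Any unipotent subgroup of $\GG(k)$ lies in the unipotent radical of a parabolic $k$-subgroup.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
We may assume that $\varepsilon_i<r_0$. Choose $x_i\in k$ with $|x_i|=\varepsilon_i$ and put $\Lambda_i=x_i^{-1}D(\Gamma_i\cap V_0)$. Pass to a subsequence along which the sets $\Lambda_i$ converge to a set $\Lambda$ in the Chabauty topology on closed subsets of $\fe$. This means that every point of $\Lambda$ is the limit of a sequence $X_i\in\Lambda_i$, and that $\Lambda$ contains all accumulation points of all such sequences.

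Each $\Lambda_i$ contains $0$ and a vector of norm $1$, and has no vector with norm in $(0,1)$. The same therefore holds for $\Lambda$. If $D(\gamma)$ and $D(\gamma')$ are $O(\varepsilon_i)$, then
\[
D(\gamma\gamma'^{-1})=D(\gamma)-D(\gamma')+O(\varepsilon_i^2).
\]
So $\Lambda$ is an additive subgroup of $\fe$. It is discrete and $\sys(\Lambda)=1$.

We check that $\Lambda\in\mathcal{L}$. In the real case let $X=\lim x_i^{-1}D(\gamma_i)$ and $X'=\lim x_i^{-1}D(\gamma_i')$, with $\gamma_i,\gamma_i'\in\Gamma_i$. The Baker--Campbell--Hausdorff formula gives
\[
D(\gamma_i\gamma_i'\gamma_i^{-1}\gamma_i'^{-1})=x_i^2\big([X,X']+o(1)\big).
\]
For large $i$ this has norm less than $\varepsilon_i$, so the commutator is trivial. Hence $[X,X']=0$.

In characteristic $\ell>0$, the set $\Gamma_i\cap V_0$ is a finite subgroup of the pro-$\ell$ group $\GG(\mathfrak{m})$. It is thus an $\ell$-group and so it is unipotent. The unipotent radical of any parabolic $k$-subgroup lies in that of a minimal one. By Theorem \ref{thm:Gille} and $G=KP$, there are $h_i\in K$ with $\Gamma_i\cap V_0\subset h_iUh_i^{-1}$. Pass to a subsequence with $h_i\to h$. The group $U$ is an analytic submanifold of $\fe$ whose tangent space at the identity is $\fu$. So the distance from $D(u)$ to $\fu$ is $o(\|D(u)\|)$ as $u\to e$ in $U$. It follows that $\Lambda\subset h\fu$.

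Finally fix $g\in G$. By Equation \eqref{eq:Lipschitz}, for large $i$ we have $\II(\Gamma_i^g)=\|gD(\gamma_i)\|$ for some $\gamma_i\in\Gamma_i\cap V_0$ with $\varepsilon_i\le\|D(\gamma_i)\|\le\|g\|^2\varepsilon_i$. The sequence $x_i^{-1}D(\gamma_i)$ is bounded, and all its accumulation points are non-zero elements of $\Lambda$. Equation \eqref{eq:liminf} follows.
\end{proof}

\section{The key inequality and its consequences}\label{sec:key}

The following statement contains the inequalities asserted in Theorems \ref{thm:key} and \ref{thm:Zariski}.

\begin{theorem}\label{thm:keygeneral}
Let $(\mu,\delta)$ be admissible and let $0<c<1$. For every sufficiently large $n$ there is $b>0$ such that Equation \eqref{eq:key} holds for all discrete subgroups $\Gamma\le G$.
\end{theorem}

\begin{proof}
Take $C$ and $\kappa$ from Theorem \ref{thm:systole}, and let $n$ satisfy $C\kappa^n<c$. We claim that for some $\varepsilon>0$
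\[
\II(\Gamma)<\varepsilon\quad\Longrightarrow\quad\EE\,\II(\Gamma^{S_n})^{-\delta}\le c\,\II(\Gamma)^{-\delta}.
\]
If not, there are counterexamples $\Gamma_i$ with $\varepsilon_i=\II(\Gamma_i)\to0$. Take a subsequence and $\Lambda$ as in Proposition \ref{prop:limit}. By Equation \eqref{eq:Lipschitz}, the variables $(\varepsilon_i^{-1}\II(\Gamma_i^{S_n}))^{-\delta}$ are dominated by the integrable variable $\|S_n\|^\delta$. The reverse Fatou lemma gives
\[
c\le\limsup_{i\to\infty}\EE\big(\varepsilon_i^{-1}\II(\Gamma_i^{S_n})\big)^{-\delta}\le\EE\sys(S_n\Lambda)^{-\delta}\le C\kappa^n.
\]
This contradiction proves the claim. When $\II(\Gamma)\ge\varepsilon$, Equation \eqref{eq:Lipschitz} bounds the left side of Equation \eqref{eq:key} by $b=\varepsilon^{-\delta}\EE\|S_n\|^\delta$.
\end{proof}

\subsection*{Changing the step distribution}
The measures in Theorems \ref{thm:main} and \ref{thm:mainp} need not have compact support. The next lemma deals with this. The fact is known and is explained in \cite[\S8]{GLM} by means of the Poisson boundary. We give an elementary proof, based on an argument of Foguel \cite{Fog}.

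\begin{lemma}\label{lem:change}
Let $\nu$ be a probability measure on a compact metrisable space with a continuous $G$-action. If $\nu$ is stationary for one generating bi-$K$-invariant probability measure $\mu$, then it is stationary for every bi-$K$-invariant probability measure.
\end{lemma}

\begin{proof}
Suppose that $\mu^{*m}=t\mu_1+(1-t)\mu_2$, where $0<t<1$ and $\mu_1,\mu_2$ are bi-$K$-invariant probability measures. Since $\mu_1$ and $\mu_2$ commute, we can expand both
\[
\mu_1*\nu=\mu_1*\mu^{*mn}*\nu\quad\text{and}\quad\nu=\mu^{*m(n+1)}*\nu
\]
as mixtures of the measures $\mu_1^{*i}*\mu_2^{*(n+1-i)}*\nu$. The index $i$ has law $1+\mathrm{Bin}(n,t)$ in the first mixture and $\mathrm{Bin}(n+1,t)$ in the second. The total variation distance between these laws tends to zero as $n\to\infty$. Hence $\mu_1*\nu=\nu$.

Let $\mu_g$ be the bi-$K$-invariant probability measure on $KgK$. For $g\in\supp\mu^{*m}$, apply the above to the normalised restrictions of $\mu^{*m}$ to shrinking bi-$K$-invariant neighbourhoods of $KgK$. In the limit we get $\mu_g*\nu=\nu$. By continuity this holds for all $g$ in the closed semigroup $\Sigma$ generated by $\supp\mu$.

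The semigroup $\Sigma$ is bi-$K$-invariant. Let $x\in\Sigma\cap M$. Let $y\in\Sigma$ be the product of the conjugates of $x$ by representatives in $K$ of all elements of $W$, with first factor $x$. Then $x^{-1}y\in\Sigma$, and $H(y)=\sum_wwH(x)=0$. So $y$ lies in a compact group, whence $y^{-1}\in\Sigma$ and $x^{-1}\in\Sigma$. As $G=KMK$, it follows that $\Sigma$ is a group. Hence $\Sigma=G$. Finally, every bi-$K$-invariant probability measure is a mixture of the measures $\mu_g$.
\end{proof}

\subsection*{The upper bounds}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main}, \ref{thm:mainp} and \ref{thm:Zariski}]
The stabiliser map $z\mapsto G_z$ is an equivariant Borel map into the compact Chabauty space $\Sub(G)$ of closed subgroups. It carries $\nu$ to a $\mu$-stationary measure $\nu_*$ concentrated on the discrete subgroups, where $\II$ is a positive Borel function.

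For Theorem \ref{thm:Zariski} put $\mu_0=\mu$ and $\delta=\delta(\mu)$. For the other two theorems fix one compactly supported, bi-$K$-invariant and generating measure $\mu_0$. It exists because $G$ is compactly generated, and $\nu_*$ is $\mu_0$-stationary by Lemma \ref{lem:change}.

In all cases $(\mu_0,\delta)$ is admissible. Apply Theorem \ref{thm:keygeneral} with $c=\frac12$, and then Lemma \ref{lem:moment} to the measure $\mu_0^{*n}$. This gives
\[
\int_Z\II(G_z)^{-\delta}\,\mathrm{d}\nu(z)\le2b,
\]
where $b$ depends only on $G$, $\mu_0$ and $\delta$. By Markov's inequality $\nu(\{z:\II(G_z)\le r\})\le2br^\delta$ for all $r>0$.

In the real case $G_z\cap\mathrm{B}_r\ne\{e\}$ implies $\II(G_z)\le Cr$, since $\exp$ is bi-Lipschitz near $0$ and $\II\le r_0$. In positive characteristic $G_z\cap\GG(\mathfrak{m}^i)\ne\{e\}$ implies $\II(G_z)\le q^{-i}$. The bounds follow.
\end{proof}

\section{Lattices with a large thin part}\label{sec:sharp}

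It remains to prove optimality. Let $\theta$ be a highest root with $\ip{\rho}{\theta^\vee}=\delta_G$. Its root group $U_\theta$ is normal in $P$. Since $2\theta\notin\Phi$, it is a vector group on which $T$ acts through $\theta$ \cite[21.17]{Bor}.

\subsection*{Lattices meeting the highest root group}

\begin{lemma}\label{lem:lattice}
There is a lattice $\Gamma\le G$ with $\Gamma\cap U_\theta\ne\{e\}$.
\end{lemma}

\begin{proof}
We use the fact that arithmetic subgroups of semisimple groups over global fields are lattices \cite[Chapter I, \S3.2]{Mar}.

In the real case $\fg$ has a $\QQ$-form whose $\QQ$-rank equals the real rank of $G$ \cite[Proposition 6.1]{Mor}. After a conjugation, the root space $\fg_\theta$ is rational. Let $\Gamma$ be the stabiliser in $G$ of the $\ZZ$-span of a rational basis of $\fg$. It is a lattice, and it contains $\exp X$ for every sufficiently divisible rational $X\in\fg_\theta$.

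In positive characteristic we find a global form of full rank by a standard spreading out argument. Write $k=\mathbb{F}_q((\pi))$ and $F_0=\mathbb{F}_q(\pi)$. The group $\GG$ and its maximal split torus come from a semisimple group scheme $\mathcal{G}$ with a split subtorus over $\mathcal{X}=\mathrm{Spec}(R)$, for some finitely generated $F_0$-subalgebra $R\subset k$. The extension $k/F_0$ is separable. So after inverting an element of $R$, we may assume that $\mathcal{X}$ is \'etale over an affine space over $F_0$. Let $x\in\mathcal{X}(k)$ be the point given by $R\subset k$.

The scheme of isomorphisms between $\mathcal{G}$ and the constant group $\GG$ is smooth over $\mathcal{X}_k$ \cite[Expos\'e XXIV, \S1]{SGA}, and it has a $k$-point over $x$. By the implicit function theorem $\mathcal{G}_y\cong\GG$ for all $y\in\mathcal{X}(k)$ near $x$. As $F_0$ is dense in $k$, we can choose such a $y$ lying over an $F_0$-point of the affine space. Then $y$ is defined over a finite extension $F\subset k$ of $F_0$, and $k$ is the completion of $F$ at a place $v$.

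We have obtained an $F$-form of $\GG$ whose $F$-rank equals its $k$-rank. After a conjugation, the root group of $\theta$ is a vector group defined over $F$. Embed the form in a general linear group over $F$. Let $\mathcal{O}_F$ be the ring of elements of $F$ integral away from $v$, and let $\Gamma$ be the lattice of $\mathcal{O}_F$-points. An $F$-embedding of the additive group into the root group is a polynomial map sending $0$ to $e$. So it sends some non-zero ideal of $\mathcal{O}_F$ into $\Gamma$.
\end{proof}

\subsection*{The lower bound}

\begin{prop}\label{prop:lower}
Let $\Gamma$ be as in Lemma \ref{lem:lattice} and let $\nu$ be the invariant probability measure on $G/\Gamma$. There is $\beta'>0$ such that
\[
\nu(\{g\Gamma:\II(\Gamma^g)\le r\})\ge\beta'r^{\delta_G}\quad\forall\,0<r\le1.
\]
\end{prop}

\begin{proof}
Choose $a\in T$ with $H(a)=-s\theta^\vee$ for some $s>0$. Let $U^-$ be the unipotent subgroup opposite to $U$. On the root space of $-\alpha$, for $\alpha\in\Phi^+$, the element $a^{-n}$ acts by a scalar of absolute value $e^{-ns\ip{\alpha}{\theta^\vee}}\le1$. So the maps $u\mapsto a^{-n}ua^n$ on $U^-$, for $n\ge0$, are equicontinuous at $e$. They multiply Haar measure by $e^{-ns\ip{2\rho}{\theta^\vee}}=e^{-2ns\delta_G}$.

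Choose compact identity neighbourhoods $\Omega^-\subset U^-$ and $\Omega_P\subset P$ so small that each of the sets $(a^{-n}\Omega^-a^n)\Omega_P$ injects into $G/\Gamma$. On the open set $U^-P$, the Haar measure of $G$ is the product of a Haar measure of $U^-$ and a right Haar measure of $P$. Translating by $a^n$ gives
\[
\nu(\Omega^-a^n\Omega_P\Gamma)=\beta_0e^{-2ns\delta_G}\quad\forall n\ge0,
\]
with $\beta_0>0$.

Take $e\ne\gamma\in\Gamma\cap U_\theta$ and $g=ua^np\in\Omega^-a^n\Omega_P$. The element $p\gamma p^{-1}$ lies in a fixed compact subset of $U_\theta$. Conjugation by $a^n$ acts on $U_\theta$ by a scalar of absolute value $e^{-2ns}$, and $\|u\|$ is bounded. Hence $\II(\Gamma^g)\le Ce^{-2ns}$. To conclude, take the least $n\geq 0$ with $Ce^{-2ns}\le r$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main}, \ref{thm:mainp} and \ref{thm:key}]
If $\II(\Gamma^g)\le r<r_0$, then $\Gamma^g$ has a non-trivial element $\gamma$ with $\|D(\gamma)\|\le r$. So Proposition \ref{prop:lower} gives the lower bounds in Theorems \ref{thm:main} and \ref{thm:mainp} for small $r$ and large $i$. They extend to the stated ranges by monotonicity, after decreasing $\beta'$.

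Proposition \ref{prop:lower} also shows that $\II^{-\delta_G}\ge t$ on a set of measure at least $\beta'/t$, for all $t\ge1$. Hence $\int\II(\Gamma^g)^{-\delta}\,\mathrm{d}\nu(g\Gamma)=\infty$ for every $\delta\ge\delta_G$. The invariant measure $\nu$ is stationary for every probability measure on $G$. By Lemma \ref{lem:moment}, Equation \eqref{eq:key} cannot hold for such $\delta$.
\end{proof}

\subsection*{The endpoint}

\begin{prop}\label{prop:log}
Let $G=\mathrm{SL}_n(\RR)$ and $\Gamma=\mathrm{SL}_n(\ZZ)$ with $n\ge3$. There is $\beta'>0$ such that for all small $r>0$
\[
\nu(\{g\Gamma:\II(\Gamma^g)\le r\})\ge\beta'r^{n-1}\log(1/r).
\]
In particular Equation \eqref{eq:main} fails for $\delta=\delta_G=n-1$.
\end{prop}

\begin{proof}
Consider the Siegel set of elements $g=hau$. Here $h\in\mathrm{SO}(n)$, the matrix $u$ is upper unipotent with off-diagonal entries in $[-\frac12,\frac12]$, and $a$ is positive diagonal with $a_i/a_{i+1}=e^{-t_i}$ and $t_i\ge0$. This set maps to $G/\Gamma$ with fibres of bounded size \cite[\S4]{BorA}. In these coordinates Haar measure has density $\exp(-\sum_ii(n-i)t_i)$.

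Conjugating $\exp(E_{1n})\in\Gamma$ by $g$ shows that $\II(\Gamma^g)\le Ce^{-\sum_it_i}$. Put $\tau=\log(C/r)$. Then $\II(\Gamma^g)\le r$ on the region where $\tau\le t_1+t_{n-1}\le\tau+1$ and all other $t_i$ lie in $[0,1]$. This region has measure comparable to $\tau e^{-(n-1)\tau}$.
\end{proof}

\end{document}
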